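\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RM}{\textnormal{RM}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bz}{\bm{0}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Reed--Muller Codes on CQ Channels via an\\ Averaged Helstrom Observable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reed--Muller (RM) codes are known to achieve capacity on classical binary memoryless symmetric channels. In 2025, Mandal and Pfister proved that their bit-error probability also vanishes, as $e^{-\Omega(\sqrt{\log N})}$ in the length $N$, at all rates below the Holevo capacity of a binary-input symmetric classical-quantum (BSCQ) channel. That proof is a recursion for minimum mean-squared error observables.

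This paper gives a short proof with no recursion and a better exponent. The chain rule finds a small set of outputs whose Helstrom observable is weakly correlated with a given code bit. We average this observable over the automorphisms that fix the bit. Its mean is unchanged, while purification and the Cauchy--Schwarz inequality show that its variance becomes small. In an appendix, a higher moment of a similar average shows that the block-error probability vanishes too.
\end{abstract}

\begin{IEEEkeywords}
Reed--Muller codes, classical--quantum channels, Holevo capacity, Helstrom measurement, variance bounds.
\end{IEEEkeywords}

\section{Introduction}

Reed--Muller codes date from 1954~\cite{Muller,Reed}, but the proofs that they achieve capacity are recent. Kudekar et al.\ treated the erasure channel in 2016~\cite{Kudekar}. On general binary memoryless symmetric channels, Reeves and Pfister obtained vanishing bit-error probability in 2021~\cite{RP}, and Abbe and Sandon obtained vanishing block-error probability in 2023~\cite{AS}. Shorter classical proofs were then given by Abbe and Sandon~\cite{camellia} and by Pfister and Reeves~\cite{PR}.

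When the channel outputs are quantum states, the limit on reliable communication is the Holevo capacity~\cite{Holevo,SW}. Mandal and Pfister~\cite{MP} showed that RM codes have vanishing bit-error probability below this limit, and we know of no other proof. They solve for the minimum mean-squared error (MMSE) observable of a code bit, establish its symmetries, and expand it in a basis for the Gelfand--Naimark--Segal (GNS) inner product. A correlation inequality then gives a recursion over nested codes, which is initialized by a quantum EXIT area theorem.

The present paper follows instead the outline of the classical ``camellia'' proof of Abbe and Sandon~\cite{camellia}. They obtain a weak local decoder from the chain rule, let its symmetric copies vote, and bound the variance of the vote. With quantum outputs these votes cannot all be cast, because measurements on overlapping sets need not commute. We therefore add the observables and measure only their sum, as is done for two MMSE observables in~\cite{MP}. The variance of such a sum has a direct bound that requires no optimality or symmetry of the summands.

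The proof consists of three short lemmas. First, the Helstrom observable for a bit has the same bias under every codeword (Lemma~\ref{lem:mean}). Next, a gap to capacity gives a constant bias on some set that contains at most a small fraction $p$ of the outputs (Lemma~\ref{lem:weak}). Lastly, averaging over symmetric copies of this set multiplies the variance by at most $p$ (Lemma~\ref{lem:var}).

The contributions can be summarized in three points.
\begin{enumerate}
\item We prove the main theorem of~\cite{MP} from textbook facts. The argument has no MMSE theory, area theorem, operator basis, or recursion, and rank-deficient states need no separate treatment.
\item We improve the factor $(3/4)^k$ in the finite-length bound of~\cite{MP} to $2^{-k}$. The range of the constant $c$ below grows from $c<\frac12\ln\frac43$ to $c<\ln 2$.
\item Separately, we extend the method to the block-error probability.
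\end{enumerate}

\begin{theorem}\label{thm:main}
Let $W$ be a BSCQ channel with Holevo capacity $C>0$, and fix $0<\eta<C$ and $0<c<\ln 2$. There is an $m_0$ such that the following holds for all $m>m_0$. Some code $\RM(r,m)$ has rate in $[C-\eta,\,C-3\eta/4]$, and each bit of every code $\RM(r,m)$ of rate at most $C-3\eta/4$ has error probability
\[
P_b\le e^{-c\eta\sqrt m}.
\]
\end{theorem}

Section~\ref{sec:ber} derives this from the finite-length bound in Theorem~\ref{thm:finite}.

The main question left open in~\cite{MP} is whether the whole codeword can be decoded below the Holevo capacity. One further lemma, proved in the Appendix, answers it. The proof of Theorem~\ref{thm:main} does not use the Appendix.

\begin{theorem}\label{thm:block}
In the setting of Theorem~\ref{thm:main}, for all sufficiently large $m$, every code $\RM(r,m)$ of rate at most $C-3\eta/4$ can be decoded with block-error probability at most $\exp(-2^{\eta\sqrt m/8})$.
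\end{theorem}

\section{Background}

\subsection{Notation}

We write $[N]=\{0,\dots,N-1\}$ and measure entropy in bits. All quantum systems are finite dimensional. For systems $Y_0,\dots,Y_{N-1}$ and $A\subseteq[N]$, the subsystem indexed by $A$ is $Y_A$, and $Y_{\sim0}$ omits only $Y_0$. An observable is a Hermitian matrix. It is \emph{supported within} $A$ if it acts as the identity outside $Y_A$, and we identify an observable on $Y_A$ with this extension. Measuring $M$ in the state $\rho$ returns a random eigenvalue whose $L$-th moment is $\Tr(\rho M^L)$.

\subsection{Preliminaries}

We use the chain rule and data processing for quantum mutual information~\cite{Wilde}, together with two standard facts about binary hypothesis testing. Let $X$ be a uniform bit and let $Y$ be in the state $\sigma^X$. Put $\Delta=(\sigma^0-\sigma^1)/2$ and $T=\Tr|\Delta|\le1$. The least probability of error in guessing $X$ from $Y$ is $(1-T)/2$, and the projective Helstrom measurement attains it~\cite{Helstrom}. Also,
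\begin{equation}\label{eq:IT}
I(X;Y)\le\log_2(1+T)\le T/\ln 2 .
\end{equation}
The first inequality is the familiar $H(X|Y)\ge H_{\min}(X|Y)$. To check it, put $\bar\sigma=(\sigma^0+\sigma^1)/2$ and note that $\sigma^x\le\bar\sigma+|\Delta|=(1+T)\omega$ for a state $\omega$. Operator monotonicity of the logarithm bounds the relative entropy $D(\sigma^x\|\omega)$ by $\log_2(1+T)$, and $I(X;Y)=\frac12\sum_xD(\sigma^x\|\omega)-D(\bar\sigma\|\omega)$.

\subsection{Reed--Muller Codes}

The projection of a binary linear code $\cC\subseteq\mathbb F_2^N$ onto the coordinates in $V$ is denoted by $\cC|_V$, and its rate is $\dim(\cC|_V)/|V|$. An automorphism is a coordinate permutation that preserves $\cC$. The code is \emph{doubly transitive} if its automorphisms can send any ordered pair of distinct coordinates to any other.

The code $\RM(r,m)$ consists of the evaluations on $\mathbb F_2^m$ of the multilinear polynomials of degree at most $r$. Its length is $N=2^m$ and its rate is $R(r,m)=\Pr(K_m\le r)$, where $K_m$ is binomial with parameters $m$ and $1/2$. The following properties are standard (e.g., see~\cite{RP}).

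\begin{prop}\label{prop:rm}
For $m\ge1$ and $r,k\ge0$:
\begin{enumerate}
\item[(a)] $\RM(r,m)$ is doubly transitive;
\item[(b)] $\RM(r,m)$ is a projection of $\RM(r,m+k)$;
\item[(c)] $R(r+1,m)-R(r,m)\le 1/\sqrt m$ and $R(r,m)-R(r,m+k)\le k/(2\sqrt m)$.
\end{enumerate}
\end{prop}

\begin{proof}
Invertible affine maps of $\mathbb F_2^m$ preserve degree and act doubly transitively, which gives (a). For (b), set the last $k$ variables to zero. For (c), use $\max_r\Pr(K_m=r)\le1/\sqrt m$ and $R(r,m)-R(r,m+1)=\frac12\Pr(K_m=r)$.
\end{proof}

\subsection{Symmetric Classical-Quantum Channels}

A BSCQ channel $W$ sends $x\in\{0,1\}$ to a density matrix $\rho^x$, where $\rho^1=U\rho^0U$ for a unitary $U$ with $U^2=\mI$. Its Holevo capacity $C\le1$ equals $I(X;Y)$ for a uniform input. A word $\bx\in\mathbb F_2^N$ produces the product state $\rho^{\bx}=\bigotimes_i\rho^{x_i}$ on $Y_0,\dots,Y_{N-1}$.

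\section{Helstrom Observables for a Code Bit}\label{sec:helstrom}

This section constructs a weak estimate of one code bit from a small set of outputs. From now on, $\cC\ne\{\bz\}$ is a doubly transitive binary linear code of length $N\ge2$, and a uniform codeword $\bX$ is sent through $W$. Each $X_i$ is then a uniform bit. As in~\cite{MP}, $P_b$ is the least probability of error in guessing $X_0$ from $Y_{\sim0}$. Transitivity gives the same value for every bit, and access to $Y_0$ could only lower it.

For $A\subseteq[N]\setminus\{0\}$, define
\[
\Delta_A=\E\Big[(-1)^{X_0}\bigotimes_{i\in A}\rho^{X_i}\Big],
\qquad T_A=\Tr|\Delta_A|,
\qquad M_A=\sgn(\Delta_A),
\]
with $\sgn(0)=0$. Thus, $\Delta_A$ and $T_A$ are the quantities $\Delta$ and $T$ for the problem of guessing $X_0$ from $Y_A$. We call $T_A$ the \emph{bias} and $M_A$ the \emph{Helstrom observable}; note that $\|M_A\|\le1$. An automorphism $\pi$ that fixes $0$ only relabels this problem, so $T_{\pi A}=T_A$.

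The usual symmetry argument for linear codes, which is also used in~\cite{MP}, gives the mean of $M_A$ under each codeword.

\begin{lem}\label{lem:mean}
For every $\bx\in\cC$, we have $\Tr(\rho^{\bx}M_A)=(-1)^{x_0}T_A$.
\end{lem}

\begin{proof}
Conjugation by $\bigotimes_{i\in A}U^{x_i}$ turns each $\rho^{X_i}$ into $\rho^{X_i+x_i}$. Since $\bX+\bx$ is also uniform on $\cC$, this conjugation multiplies $\Delta_A$, and hence $M_A$, by $(-1)^{x_0}$. Therefore, $\Tr(\rho^{\bx}M_A)=(-1)^{x_0}\Tr(\rho^{\bz}M_A)$. Multiplying by $(-1)^{x_0}$ and averaging over $\bx\in\cC$ gives $\Tr(\rho^{\bz}M_A)=\Tr(\Delta_AM_A)=T_A$.
\end{proof}

Next, we find a set with positive bias. The chain-rule argument of~\cite[Lemma~1]{camellia} applies to quantum outputs as well.

\begin{lem}\label{lem:weak}
If $|V|=n\ge1$ and $\cC|_V$ has rate $R$, then some $A\subseteq[N]\setminus\{0\}$ satisfies $|A|\le n-1$ and $T_A\ge(\ln2)(C-R)$.
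\end{lem}

\begin{proof}
Let $V_i=\{j\in V:j<i\}$. By the chain rule and memorylessness,
\[
nR=H(X_V)\ge I(X_V;Y_V)=\sum_{i\in V}\big(H(Y_i|Y_{V_i})-H(Y_i|X_i)\big)=nC-\sum_{i\in V}I(Y_i;Y_{V_i}).
\]
Hence, $I(Y_i;Y_{V_i})\ge C-R$ for some $i\in V$. Apply an automorphism that sends $i$ to $0$, and let $A$ be the image of $V_i$. Since $Y_0$ is obtained by applying $W$ to $X_0$, data processing gives $I(X_0;Y_A)\ge I(Y_0;Y_A)\ge C-R$. The claim follows from~\eqref{eq:IT}.
\end{proof}

\section{Variance of an Average of Observables}\label{sec:var}

To amplify the weak estimate, we average many observables, few of which involve any given system. The next lemma bounds the variance of such an average, whether or not the observables commute.

\begin{lem}\label{lem:var}
Let $\rho=\bigotimes_{i\in[N]}\rho_i$ be a product state, and let $B\subseteq[N]$ be a random set with $\Pr(i\in B)\le p$ for every $i$. For each value of $B$, let $F_B$ be an observable supported within $B$ such that $\Tr(\rho F_B)=0$. Then $F=\E F_B$ satisfies
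\[
\Tr(\rho F^2)\le p\,\E\Tr(\rho F_B^2).
\]
\end{lem}

\begin{proof}
Purify each $\rho_i$ by enlarging system $i$, and let the observables act trivially on the added parts. Choose an orthonormal basis of each enlarged system whose first vector $|0\rangle$ is the purification. In the product basis $\{|\bs\rangle\}$, every observable $G$ has $\Tr(\rho G)=\langle\bz|G|\bz\rangle$ and $\Tr(\rho G^2)=\sum_{\bs}|\langle\bs|G|\bz\rangle|^2$. Thus, it suffices to show for each $\bs$ that
\[
\big|\E\langle\bs|F_B|\bz\rangle\big|^2\le p\,\E\big|\langle\bs|F_B|\bz\rangle\big|^2 .
\]
For $\bs=\bz$, both sides are zero. Otherwise, fix $i$ with $s_i\ne0$. If $i\notin B$, then $F_B$ leaves system $i$ in the state $|0\rangle$, so $\langle\bs|F_B|\bz\rangle=0$. This random variable is therefore nonzero with probability at most $p$, and the inequality follows from Cauchy--Schwarz.
\end{proof}

For commuting observables on a classical product space, this is the variance-drop inequality of Hoeffding~\cite{Hoeffding} and of Madiman and Barron~\cite{MB}. The amplitudes $\langle\bs|F|\bz\rangle$ play the role of the GNS coefficients in~\cite{MP}. Related quantum Hoeffding and Efron--Stein decompositions appear in~\cite{GB,DFMO}.

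\section{Achieving Vanishing Bit-Error Probability}\label{sec:ber}

The three lemmas combine to give a finite-length bound.

\begin{theorem}\label{thm:finite}
Suppose that the projection of $\cC$ onto some set of $pN\ge1$ coordinates has rate $R<C$, and let $\delta=(\ln2)^2(C-R)^2$. Then
\[
P_b\le\frac12\,\frac{(1-\delta)p}{\delta+(1-\delta)p}\le\frac{p}{2\delta}.
\]
In particular, if $R(r,m)<C$, then this holds for $\cC=\RM(r,m+k)$ with $p=2^{-k}$ and $R=R(r,m)$.
\end{theorem}

\begin{proof}
Take $A$ from Lemma~\ref{lem:weak} and put $T=T_A$, so that $\delta\le T^2\le1$. Let $B=\pi A$, where $\pi$ is uniform among the automorphisms that fix $0$, and define the observable
\[
M=\E M_B
\]
on $Y_{\sim0}$. By double transitivity, each $i\ne0$ lies in $B$ with probability $|A|/(N-1)\le p$.

Fix a codeword $\bx$. In the state $\rho^{\bx}$, each $M_B$ has mean $(-1)^{x_0}T$ by Lemma~\ref{lem:mean}, and hence variance at most $1-T^2$. Lemma~\ref{lem:var}, with $F_B=M_B-(-1)^{x_0}T\,\mI$, shows that $M$ has mean $(-1)^{x_0}T$ and variance at most $v=p(1-T^2)$.

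Chebyshev's inequality now gives $P_b\le v/T^2\le p/\delta$, which is enough for Theorem~\ref{thm:main}. To get the stated constant, let $q_x(y)$ be the probability that measuring $M$ returns $y$ given $X_0=x$. The best guess of $X_0$ from $y$ has error probability at least $P_b$, so $\frac12\sum_y|q_0(y)-q_1(y)|\le1-2P_b$. By Cauchy--Schwarz,
\[
T^2=\Big(\sum_y y\,\frac{q_0(y)-q_1(y)}2\Big)^2
\le\sum_y\frac{|q_0(y)-q_1(y)|}2\;\sum_y y^2\,\frac{q_0(y)+q_1(y)}2
\le(1-2P_b)(T^2+v).
\]
Thus, $2P_b\le p(1-T^2)/\big(T^2+p(1-T^2)\big)$, and the right side decreases in $T^2$. The claim for RM codes follows from Proposition~\ref{prop:rm}(a) and (b).
\end{proof}

It remains to choose $r$ and $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $r$ increases, $R(r,m)$ rises from $2^{-m}$ to $1$ in steps of at most $1/\sqrt m$. For large $m$, it therefore takes a value in $[C-\eta,\,C-3\eta/4]$.

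Now suppose that $R(r,m)\le C-3\eta/4$, and let $k=\lfloor\eta\sqrt m\rfloor$. Since $k/(2\sqrt{m-k})\to\eta/2$, Proposition~\ref{prop:rm}(c) gives
\begin{equation}\label{eq:gap}
R(r,m-k)\le R(r,m)+\frac{k}{2\sqrt{m-k}}\le C-\frac\eta5
\end{equation}
for large $m$. Theorem~\ref{thm:finite}, applied to the projection $\RM(r,m-k)$, yields $P_b\le25(\eta\ln2)^{-2}\,2^{-\eta\sqrt m}$. As $c<\ln2$, this is at most $e^{-c\eta\sqrt m}$ for large $m$.
\end{proof}

Sets of bits are handled as in~\cite{MP}, by Gao's union bound~\cite{Gao}. It states that, if projective measurements $\{\Pi_i,\mI-\Pi_i\}$ are applied in turn to $\rho$, then every outcome is $\Pi_i$ except with probability at most $4\sum_i\Tr(\rho(\mI-\Pi_i))$. Take $\rho=\rho^{\bx}$, let $\Pi_i$ be the Helstrom projector for the correct value of bit $i$, and average over $\bx$. For any $S\subseteq[N]$, sequential decoding then satisfies
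\begin{equation}\label{eq:gao}
\Pr(\text{some bit in $S$ is decoded incorrectly})\le4|S|P_b .
\end{equation}
By Theorem~\ref{thm:main}, this vanishes when $|S|=2^{o(\sqrt{\log N})}$.

\section{Conclusion}

Below the Holevo capacity, a bit of an RM code can be recovered from the sign of one observable, namely an average of Helstrom observables. Its mean is controlled by the chain rule and its variance by Cauchy--Schwarz. The code enters only through linearity, double transitivity, and the existence of a short projection with nearly the same rate.

Mandal and Pfister~\cite{MP} point out that a block-error result for pure-state channels, such as Theorem~\ref{thm:block}, is dual to strong secrecy on the binary symmetric wiretap channel. We do not work out that application here. We also make no claim that the measurements above can be implemented efficiently.

\appendix[Higher Moments and Block-Error Probability]

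To take $S=[N]$ in~\eqref{eq:gao}, we need more than a variance bound. For classical outputs, the tail bound for read-$k$ families~\cite{GLSS} would suffice. The next lemma is a quantum substitute, in which each observable also ignores a random fraction of the systems. Moment bounds for sums of local observables in product states appear in~\cite{Kuwahara}, and conjugation by an exponential weight is the device of Combes and Thomas~\cite{CT}.

\begin{lem}\label{lem:moment}
Let $\rho$, $B$, and $p$ be as in Lemma~\ref{lem:var}. Let $E$ be a random set, independent of $B$, that contains each index independently with probability $\epsilon\in(0,1)$. For each value of $(B,E)$, let $G=G_{B,E}$ be an observable supported within $B\setminus E$, with $\Tr(\rho G)=0$ and $\|G\|\le2$. Then $F=\E G$ satisfies, for every even $L\ge2$,
\[
\Tr(\rho F^L)\le\big(16\,p\,L^6/\epsilon^3\big)^{L/2}.
\]
\end{lem}

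\begin{proof}
Use the purification and basis from the proof of Lemma~\ref{lem:var}. Write $\supp\bs=\{i:s_i\ne0\}$, and let $\Lambda_j$ project onto the span of the vectors $|\bs\rangle$ with $|\supp\bs|=j$. We first show that
\begin{equation}\label{eq:band}
\|\Lambda_jF\Lambda_\ell\|\le2\sqrt p\,\big(\sqrt j+\sqrt\ell\big)\,e^{-\epsilon(\sqrt j-\sqrt\ell)^2/2}.
\end{equation}

Let $Q$ project onto the span of the vectors $|\bs\rangle$ whose support meets $B$. Since $G$ is supported within $B$ and has mean zero, $(\mI-Q)G(\mI-Q)=0$. Equivalently, $G=QG+(\mI-Q)GQ$. For $z>0$, define $Z|\bs\rangle=z^{|E\cap\supp\bs|/2}|\bs\rangle$. This operator is supported within $E$, so $G=Z^{-1}GZ$. For fixed unit vectors $u=\Lambda_ju$ and $w=\Lambda_\ell w$, these two identities give
\begin{equation}\label{eq:split}
|\langle u,Gw\rangle|\le2\|QZ^{-1}u\|\,\|Zw\|+2\|Z^{-1}u\|\,\|QZw\|.
\end{equation}
The operators $Q$ and $Z$ are diagonal and independent, and $B$ meets a given set of size $\ell$ with probability at most $p\ell$. Hence,
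\[
\E\|Zw\|^2=(1-\epsilon+\epsilon z)^\ell\le e^{\epsilon\ell(z-1)},
\qquad
\E\|QZw\|^2\le p\ell\,e^{\epsilon\ell(z-1)}.
\]
The same bounds hold for $Z^{-1}u$ with $(j,1/z)$ in place of $(\ell,z)$. Averaging~\eqref{eq:split} and applying Cauchy--Schwarz yields
\[
|\langle u,Fw\rangle|\le2\sqrt p\,\big(\sqrt j+\sqrt\ell\big)\,e^{\epsilon(j/z+\ell z-j-\ell)/2}.
\]
Since $\inf_{z>0}(j/z+\ell z)=2\sqrt{j\ell}$, this proves~\eqref{eq:band}.

Next, insert $\mI=\sum_j\Lambda_j$ between the factors of $F^L$ to get
\[
\Tr(\rho F^L)=\langle\bz|F^L|\bz\rangle\le\sum_{j_1,\dots,j_{L-1}\ge0}\;\prod_{t=1}^L\|\Lambda_{j_{t-1}}F\Lambda_{j_t}\|,
\qquad j_0=j_L=0.
\]
Fix one term, and put $J=\max_tj_t$ and $\lambda=\epsilon/L^2$. The sequence $\sqrt{j_t}$ goes from $0$ to $\sqrt J$ and back in $L$ steps, so its squared increments sum to at least $4J/L$. By~\eqref{eq:band}, the term is at most
\[
(16pJ)^{L/2}e^{-2\lambda LJ}
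=\big(16pJe^{-2\lambda J}\big)^{L/2}e^{-\lambda LJ}
\le(4p/\lambda)^{L/2}\,e^{-\lambda(j_1+\dots+j_{L-1})},
\]
where we used $Je^{-2\lambda J}\le1/(4\lambda)$. Since $\sum_{j\ge0}e^{-\lambda j}\le2/\lambda$, the whole sum is at most $(4p/\lambda)^{L/2}(2/\lambda)^L=(16p/\lambda^3)^{L/2}$.
\end{proof}

Ignoring the systems in $E$ costs at most $\epsilon$ in capacity, so the argument of Section~\ref{sec:ber} can be repeated with this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let $k=\lfloor\eta\sqrt m\rfloor$, $p=2^{-k}$, and $\epsilon=\eta/10$, and take $E$ as in Lemma~\ref{lem:moment}. The channel $x\mapsto(1-\epsilon)\rho^x\oplus\epsilon$, which erases the output of $W$ with probability $\epsilon$, is a BSCQ channel of capacity $(1-\epsilon)C\ge C-\eta/10$. Its outputs are block diagonal in the erasure pattern, so the bias of a set $A$ for this channel is $\E T_{A\setminus E}$. By~\eqref{eq:gap} and Lemma~\ref{lem:weak} for this channel, some $A\subseteq[N]\setminus\{0\}$ has $|A|\le pN-1$ and
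\[
T\coloneqq\E T_{A\setminus E}\ge(\ln2)\,\eta/10 .
\]

Let $B=\pi A$ as in the proof of Theorem~\ref{thm:finite}, with $\pi$ independent of $E$. Since $\pi^{-1}E$ has the same distribution as $E$, we have $\E T_{B\setminus E}=T$. Decode $X_0$ from the sign of the outcome of $M=\E M_{B\setminus E}$. For a fixed codeword $\bx$, Lemma~\ref{lem:mean} allows us to apply Lemma~\ref{lem:moment} to $\rho^{\bx}$ with
\[
G=M_{B\setminus E}-(-1)^{x_0}T_{B\setminus E}\,\mI,
\qquad F=M-(-1)^{x_0}T\,\mI .
\]
An error requires the outcome to differ from $(-1)^{x_0}T$ by at least $T$, so Markov's inequality gives
\[
P_b\le\Big(\frac{16\,p\,L^6}{\epsilon^3T^2}\Big)^{L/2}.
\]
Choose $L=2\lceil2^{k/7}\rceil$. The expression in parentheses is then $O(2^{-k/7})$, with a constant that depends only on $\eta$. Hence, $P_b\le\exp(-2^{k/7})$ for large $m$. By~\eqref{eq:gao} with $S=[N]$, the block-error probability is at most $2^{m+2}\exp(-2^{k/7})$, which is at most $\exp(-2^{\eta\sqrt m/8})$ for large $m$.
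\end{proof}

\begin{thebibliography}{99}

\bibitem{Muller} D.~E. Muller, ``Application of Boolean algebra to switching circuit design and to error detection,'' \emph{IRE Trans. Electron. Comput.}, vol.~EC-3, pp.~6--12, 1954.

\bibitem{Reed} I.~S. Reed, ``A class of multiple-error-correcting codes and the decoding scheme,'' \emph{IRE Trans. Inform. Theory}, vol.~4, pp.~38--49, 1954.

\bibitem{Kudekar} S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D. Pfister, E.~\c{S}a\c{s}o\u{g}lu, and R.~Urbanke, ``Reed--Muller codes achieve capacity on erasure channels,'' in \emph{Proc. ACM STOC}, 2016.

\bibitem{RP} G.~Reeves and H.~D. Pfister, ``Reed--Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' \emph{IEEE Trans. Inform. Theory}, vol.~70, pp.~920--949, 2024.

\bibitem{AS} E.~Abbe and C.~Sandon, ``A proof that Reed--Muller codes achieve Shannon capacity on symmetric channels,'' in \emph{Proc. IEEE FOCS}, 2023.

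\bibitem{camellia} E.~Abbe and C.~Sandon, ``Reed--Muller codes have vanishing bit-error probability below capacity: a simple tighter proof via camellia boosting,'' arXiv:2312.04329, 2023.

\bibitem{PR} H.~D. Pfister and G.~Reeves, ``From symmetry to capacity: Nested codes on binary memoryless symmetric channels,'' arXiv:2504.15394, 2025.

\bibitem{Holevo} A.~S. Holevo, ``The capacity of the quantum channel with general signal states,'' \emph{IEEE Trans. Inform. Theory}, vol.~44, pp.~269--273, 1998.

\bibitem{SW} B.~Schumacher and M.~D. Westmoreland, ``Sending classical information via noisy quantum channels,'' \emph{Phys. Rev. A}, vol.~56, pp.~131--138, 1997.

\bibitem{MP} A.~Mandal and H.~D. Pfister, ``Reed--Muller codes on CQ channels via a new correlation bound for quantum observables,'' arXiv:2502.03785, 2025.

\bibitem{Wilde} M.~M. Wilde, \emph{Quantum Information Theory}. Cambridge University Press, 2013.

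\bibitem{Helstrom} C.~W. Helstrom, ``Quantum detection and estimation theory,'' \emph{J. Stat. Phys.}, vol.~1, pp.~231--252, 1969.

\bibitem{Hoeffding} W.~Hoeffding, ``A class of statistics with asymptotically normal distribution,'' \emph{Ann. Math. Statist.}, vol.~19, pp.~293--325, 1948.

\bibitem{MB} M.~Madiman and A.~Barron, ``Generalized entropy power inequalities and monotonicity properties of information,'' \emph{IEEE Trans. Inform. Theory}, vol.~53, pp.~2317--2329, 2007.

\bibitem{GB} M.~Gu\c{t}\u{a} and C.~Butucea, ``Quantum U-statistics,'' \emph{J. Math. Phys.}, vol.~51, 102202, 2010.

\bibitem{DFMO} G.~De Palma, M.~Fanizza, C.~Mowry, and R.~O'Donnell, ``Non-iid hypothesis testing: from classical to quantum,'' arXiv:2510.06147, 2025.

\bibitem{Gao} J.~Gao, ``Quantum union bounds for sequential projective measurements,'' \emph{Phys. Rev. A}, vol.~92, 052331, 2015.

\bibitem{GLSS} D.~Gavinsky, S.~Lovett, M.~Saks, and S.~Srinivasan, ``A tail bound for read-$k$ families of functions,'' \emph{Random Structures \& Algorithms}, vol.~47, pp.~99--108, 2015.

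\bibitem{Kuwahara} T.~Kuwahara, ``Connecting the probability distributions of different operators and generalization of the Chernoff--Hoeffding inequality,'' \emph{J. Stat. Mech.}, 113103, 2016.

\bibitem{CT} J.~M. Combes and L.~Thomas, ``Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators,'' \emph{Commun. Math. Phys.}, vol.~34, pp.~251--270, 1973.

\end{thebibliography}

\end{document}
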